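\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}
\title{Margolus-Levitin bound with a sharp threshold for driven and non-Markovian quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama, Takahashi and Ohzeki [arXiv:1802.00995] pointed out that the proposed extensions of the Margolus-Levitin bound to driven and non-Markovian systems fail. It was later shown that the mean energy alone cannot limit the speed of a driven system. We prove that one further, purely geometric quantity is enough: the angle $\Lambda$ through which the instantaneous eigenbasis rotates. In every finite dimension, reaching a Bures angle $\theta>\Lambda$ takes a time $\tau\ge\hbar(\theta-\Lambda)^2/(3\bar E)$, where $\bar E$ is the time-averaged energy above the instantaneous ground state. The threshold $\Lambda=\theta$ is exact and the quadratic law is optimal up to a constant factor. We also obtain a version with optimal coefficients, a version that reduces to the tight static bound, and extensions to non-Markovian dynamics.
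\end{abstract}

\maketitle

A quantum speed limit bounds from below the time $\tau$ in which a state can change by a given amount. We set $\hbar=1$ and measure the change by the Bures angle $\theta=\arccos\Tr\sqrt{\sqrt{\rho_0}\rho_\tau\sqrt{\rho_0}}$, which equals $\arccos|\ip{\psi_0}{\psi_\tau}|$ for pure states. For a constant Hamiltonian, the Mandelstam-Tamm (MT) bound \cite{MT} and the Margolus-Levitin (ML) bound \cite{ML} are
\begin{equation}
\tau\,\Delta E\ge\theta,\qquad \tau\,(E-E_0)\ge\alpha(\theta). \label{static}
\end{equation}
Here $\Delta E$ is the standard deviation of the energy, $E-E_0$ is the mean energy above the ground state, and
\begin{equation}
\alpha(\theta)=\min_{|z|\le\cos\theta}\frac{1+z}{2}\arccos\frac{\cos2\theta-z^2}{1-z^2}
\end{equation}
increases from $0$ to $\alpha(\pi/2)=\pi/2$. This tight form of the ML bound was found in Ref.~\cite{GLM} and proved in Refs.~\cite{HS1,Chau2}. A simpler form \cite{Chau1} is $\tau(E-E_0)\ge(1-\cos\theta)/q$, with
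\begin{equation}
q=\max_{g>0}\frac{\sin^2g}{g}=0.72461\ldots .
\end{equation}

The MT bound carries over to time-dependent Hamiltonians by time averaging. Deffner and Lutz proposed similar extensions of the ML bound \cite{DL,DL2}. Okuyama, Takahashi and Ohzeki \cite{OTO} showed that these are either incorrectly derived or not expressed through the mean energy, and suggested that the ML bound may be confined to static and adiabatic \cite{AA} systems. It does hold when the Hamiltonians at different times commute \cite{AH}. For general driving, however, H\"ornedal and S\"onnerborn \cite{HS2} proved that any angle can be reached arbitrarily fast at a fixed mean energy. Recent work on mean-energy bounds for observables accordingly assumes a constant Hamiltonian and lists driven and open systems as future directions \cite{Nasr}.

The question is therefore what else must be known about the driving. On a Hilbert space of any finite dimension, write
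\begin{equation}
H_t=E_0(t)+\sum_n\epsilon_n(t)\ket{n_t}\bra{n_t},\qquad \epsilon_n(t)\ge0,
\end{equation}
where $E_0(t)$ is the lowest eigenvalue. The energies are piecewise continuous, and the orthonormal basis $\ket{n_t}$ is continuous and piecewise $C^1$. Levels may cross, and no gap or slowness is assumed. Let $K_t=i\sum_n\ket{\dot n_t}\bra{n_t}$ be the generator of the motion of the basis. We define the action, the rotation angle and a convenient abbreviation by
\begin{gather}
A=\tau\bar E=\int_0^\tau dt\,\big[\Tr(\rho_tH_t)-E_0(t)\big],\\
\Lambda=\int_0^\tau dt\,\|K_t\|,\qquad b=\sqrt{2qA},
\end{gather}
where $\|K_t\|$ is the operator norm. Any choice of eigenbasis is allowed. For a nondegenerate spectrum, $K_t$ can be taken to be the counterdiabatic Hamiltonian \cite{Kato,Berry}. A sudden quench is included by rotating the basis during an added interval with $H_t=0$. The angle $\Lambda$ does not depend on the state, the eigenvalues or the pace of the protocol. For a qubit it is half the length of the path of the field direction on the Bloch sphere.

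In this paper we prove the following, for pure and mixed states.

(i) Every unitary evolution obeys
\begin{equation}
2\sin(\theta/2)\le\Lambda+b, \label{chord}
\end{equation}
and neither coefficient on the right can be lowered.

(ii) The angle itself obeys
\begin{equation}
\theta\le\Lambda+b+b^2, \label{arc}
\end{equation}
and whenever $\theta>\Lambda$,
\begin{equation}
\tau\ge\frac{(\theta-\Lambda)^2}{3\bar E}. \label{main}
\end{equation}

(iii) The least action needed to reach $\theta$ with a rotation of at most $\Lambda<\theta$ lies between $(\theta-\Lambda)^2/3$ and $\pi(\theta-\Lambda)^2$. For $\Lambda\ge\theta$ its infimum is zero.

(iv) Let $\Theta(A)$ be the largest angle with $\alpha(\Theta)\le A$. Then
\begin{equation}
2\sin(\theta/2)\le2\sin[\Theta(A)/2]+2\Lambda, \label{exact}
\end{equation}
which is the tight ML bound at $\Lambda=0$. The simpler guess $A\ge\alpha(\theta-\Lambda)$ is false.

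(v) Equations (\ref{chord}) and (\ref{exact}), and Eq.~(\ref{main}) with a different constant, extend to non-Markovian dynamics once the Bures length of the dissipative motion is added.

The generator $K_t$ has been used before to bound nonadiabatic transitions through MT-type inequalities \cite{ST,HK}. Those results compare the actual state with the adiabatic one and do not involve the mean energy. To our knowledge, the trade-off between $A$ and $\Lambda$ has not been obtained before.

It suffices to treat pure states. Indeed, purifying $\rho_0$ and replacing $H_t$ and $K_t$ by $H_t\otimes1$ and $K_t\otimes1$ leaves $A$ and $\Lambda$ unchanged and cannot decrease $\theta$ \cite{Uhlmann}. We remove $E_0(t)$ by a global phase. The proofs use $A$ only as an upper bound on the action, so we may assume $A>0$. We write $A_t$ and $\Lambda_t$ for the integrals up to time $t$. The amplitudes $u_n=\ip{n_t}{\psi_t}$ satisfy
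\begin{equation}
\dot u_n=-i\epsilon_nu_n+\ip{n_t}{iK_t\psi_t},\qquad \dot A_t=\sum_n\epsilon_n|u_n|^2. \label{eom}
\end{equation}

The original proof of the ML bound applies a scalar inequality to the total phase of each level. This is not available here, because $K_t$ mixes the levels while the phases accumulate. Instead we construct a deformed overlap whose growth is controlled at every instant, like a verification function in optimal control. It is built from a real $C^1$ function $F(\eta,u)$ of two complex numbers. With the gradients $p,y$ defined by $dF=\re(p^*du+y^*d\eta)$, we need
\begin{gather}
|F-\re\eta^*u|\le\tfrac q4|\eta|^2,\quad |F-\re\eta^*y|\le\tfrac q4|\eta|^2, \label{P1}\\
|\im p^*u|\le|u|^2, \label{P2}\\
|p|^2+|\eta-p|^2\le|\eta|^2,\quad |y|^2+|u-y|^2\le|u|^2, \label{P3}\\
|u-y|\le\tfrac12|\eta|. \label{P4}
\end{gather}

To construct $F$, let $g_*=1.1655\ldots$ be the point where $\sin^2g/g$ equals $q$, so that $\tan g_*=2g_*$ and $\sin2g_*=q$. Put
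\begin{equation}
\omega(g)=\begin{cases}g,&0\le g\le g_*,\\ q^{-1}\sin^2g,&g_*\le g\le\pi/2,\end{cases}
\end{equation}
and extend it by $\omega(-g)=-\omega(g)$ and $\omega(\pi-g)=\omega(g)$. This is a $2\pi$-periodic $C^1$ function. So is the positive function $r_0(g)=\sin g/[2\omega(g)]$, with the value $1/2$ at multiples of $\pi$. For $0\le g\le\pi/2$ we have
\begin{equation}
\begin{gathered}
0\le\omega'\le1,\qquad r_0\omega'\le\cos g\le2r_0\le1,\\
r_0^2\omega\le q/4 .
\end{gathered}\label{facts}
\end{equation}
For $g\le g_*$, these follow from $g\le\tan g\le2g$, $\sin g\le g$ and $\sin^2g\le qg$. For $g\ge g_*$, they follow from $\omega'=\sin2g/\sin2g_*$, $r_0=q/(2\sin g)$ and $1/2<q\le\sin g_*$.

For $\eta u\ne0$, write $u/\eta=r(\sin g+i\cos g)$ with $r>0$, let $s=\min\{r,r_0(g)\}$, and define
\begin{equation}
F=|\eta|^2f,\qquad f=s^2\omega+(r-s)\sin g. \label{F}
\end{equation}
For $\eta u=0$ we set $F=0$. Since $2r_0\omega=\sin g$, the partial derivatives of $f$ are the continuous functions
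\begin{equation}
f_r=2s\omega,\qquad f_g=s^2\omega'+(r-s)\cos g .
\end{equation}
We have $F(z\eta,zu)=|z|^2F(\eta,u)$ and $F(\eta^*,u^*)=F(\eta,u)=-F(\eta,-u)$. Hence it is enough to check Eqs.~(\ref{P1})--(\ref{P4}) for $\eta=1$ and $0\le g\le\pi/2$. There Eq.~(\ref{facts}) gives
\begin{equation}
0\le f_r\le\sin g,\qquad 0\le f_g\le r\cos g. \label{between}
\end{equation}

The map $u\mapsto e^{-i\varphi}u$ increases $g$ by $\varphi$, so $\im p^*u=f_g$. Because $r>s$ only when $s=r_0$, we have $f_g\le s^2+2s(r-s)\le r^2$, which is Eq.~(\ref{P2}). Next, along the radial and angular directions of the $u$ plane, $p$ has the components $(f_r,f_g/r)$ and $\eta=1$ has the components $(\sin g,\cos g)$. By Eq.~(\ref{between}), each component of $p$ lies between zero and that of $\eta$. This gives the first half of Eq.~(\ref{P3}). Differentiating $F$ with respect to the modulus and phase of $\eta$ yields
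\begin{equation}
y=2f-rf_r+if_g=(r-s)\sin g+if_g .
\end{equation}
The real and imaginary parts of $y$ lie between zero and those of $u$, which gives the second half of Eq.~(\ref{P3}). Moreover,
\begin{equation}
u-y=s\sin g+i(s\cos g-s^2\omega')
\end{equation}
has modulus at most $s\le1/2$, which is Eq.~(\ref{P4}). Finally, $\re u-f=s\sin g-s^2\omega$ and $f-\re y=s^2\omega$ both lie in $[0,r_0^2\omega]$, which proves Eq.~(\ref{P1}).

These estimates show that $F-\re\eta^*u$ is $O(|\eta|^2)$ with gradient $O(|\eta|)$. Near $u=0$ with $\eta\neq0$, Eq.~(\ref{F}) gives $F=O(|u|^2)$ with gradient $O(|u|)$. Thus $F$ is $C^1$ everywhere, and Eqs.~(\ref{P1})--(\ref{P4}) hold for all $\eta$ and $u$.

We can now prove Eq.~(\ref{chord}). From here on $\eta$ is a vector of norm $\lambda=b/q$, so that $q\lambda^2/4=A/2$ and $\lambda b=2A$. The deformed overlap is
\begin{equation}
\mathcal F(t,\eta)=\sum_nF\big(\ip{n_t}{\eta},u_n(t)\big).
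\end{equation}
Collect the gradients of its terms into the vectors $P=\sum_np_n\ket{n_t}$ and $Y=\sum_ny_n\ket{n_t}$, and put $W=\psi_t-Y$. Summing Eqs.~(\ref{P1}), (\ref{P3}) and (\ref{P4}) over $n$ gives
\begin{gather}
|\mathcal F-\re\ip{\eta}{\psi_t}|\le\tfrac A2,\quad |\mathcal F-\re\ip{\eta}{Y}|\le\tfrac A2, \label{S1}\\
\|P\|^2+\|\eta-P\|^2\le\lambda^2, \label{S2}\\
S^2\equiv\|Y\|^2+\|W\|^2\le1,\quad \|W\|\le\lambda/2. \label{S3}
\end{gather}
At fixed $\eta$, Eq.~(\ref{eom}) gives
\begin{equation}
\partial_t\mathcal F=\sum_n\epsilon_n\im p_n^*u_n+\re\ip{P}{iK_t\psi_t}+\re\ip{Y}{iK_t\eta}.
\end{equation}
The sum is at most $\dot A_t$ by Eq.~(\ref{P2}). Since $iK_t$ is anti-Hermitian, the other two terms add up to
\begin{equation}
\re\ip{P}{iK_tW}+\re\ip{Y}{iK_t(\eta-P)} .
\end{equation}
The Cauchy-Schwarz inequality and Eq.~(\ref{S2}) then yield
\begin{equation}
\partial_t\mathcal F\le\dot A_t+\lambda S\,\|K_t\|. \label{key}
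\end{equation}
We integrate this with $\eta$ parallel to $\psi_\tau-\psi_0$, and use $S\le1$ and Eq.~(\ref{S1}) at both ends. The result is $\lambda\|\psi_\tau-\psi_0\|\le2A+\lambda\Lambda$. Because $\|\psi_\tau-\psi_0\|\ge2\sin(\theta/2)$, Eq.~(\ref{chord}) follows. The optimality of its coefficients is shown below, together with (iii).

Equation (\ref{chord}) bounds the chord, and so says nothing for $2\sin(\theta/2)\le\Lambda<\theta$. We close this gap by proving (ii). Since $\theta-2\sin(\theta/2)\le\pi/2-\sqrt2<0.16$, Eq.~(\ref{chord}) already implies Eq.~(\ref{arc}) when $b\ge0.4$. For $b<0.4$, we let $\eta$ turn during the evolution and show that
\begin{equation}
\theta\le2\delta+\kappa\Lambda, \label{turn}
\end{equation}
where $\delta=\arcsin(b/2)$ and $\kappa=(1-1.24b^2)^{-1/2}$.

Let $\angle$ denote the angle defined by the real inner product $\re\ip{\cdot}{\cdot}$. We have $\angle(\psi_0,\psi_\tau)\ge\theta$. By stopping the evolution earlier if necessary, we may assume $\angle(\psi_0,\psi_\tau)=\theta>0$, while keeping $A$ and $\Lambda$ as upper bounds on $A_t$ and $\Lambda_t$. In the real plane spanned by $\psi_0$ and $\psi_\tau$, choose the unit vector $e_0$ with
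\begin{equation}
\angle(e_0,\psi_0)=\tfrac\pi2+\delta,\qquad\angle(e_0,\psi_\tau)=\tfrac\pi2+\delta-\theta. \label{e0}
\end{equation}
Consider the continuous function
\begin{equation}
Z(t)=\min_{\angle(e,e_0)\le\kappa\Lambda_t}\mathcal F(t,\lambda e)+\frac A2-A_t,
\end{equation}
where $e$ ranges over unit vectors. Equation (\ref{S1}) gives $Z(0)\le-\lambda b/2+A=0$. We claim that $Z$ never becomes positive.

Suppose that $0<Z(t)<\zeta$, where $\zeta=10^{-3}\lambda b$, and let $e$ be a minimizer at time $t$. Then $|\mathcal F|\le A/2+\zeta$. By Eqs.~(\ref{S1}) and (\ref{S3}), the numbers $\xi=|\re\ip{e}{Y}|$ and $w=\|W\|$ satisfy
\begin{equation}
\xi\le0.501\,b,\qquad w\le\frac{b}{2q}<0.691\,b<0.28. \label{xiw}
\end{equation}
Hence $w^2+\xi^2<0.73b^2$ and $S^2\ge(1-w)^2+w^2>0.59$. The part $Y_\perp=Y-e\,\re\ip{e}{Y}$ of $Y$ tangent to the unit sphere therefore obeys
\begin{equation}
\|Y_\perp\|^2=S^2-w^2-\xi^2\ge S^2/\kappa^2. \label{perp}
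\end{equation}
At a slightly later time $t'$, turn $e$ toward $-Y_\perp$ by the angle $\kappa(\Lambda_{t'}-\Lambda_t)$. The new vector is admissible by the triangle inequality. Since $Y$ is the gradient of $\mathcal F$ with respect to $\eta$, the turning lowers $\mathcal F$ at the rate
\begin{equation}
\lambda\kappa\|Y_\perp\|\,\|K_t\|\ge\lambda S\,\|K_t\| ,
\end{equation}
which cancels the last term of Eq.~(\ref{key}). Thus the upper right Dini derivative of $Z$ is nonpositive whenever $0<Z<\zeta$. A continuous function with this property and $Z(0)\le0$ stays nonpositive, as claimed.

At the final time there is therefore an $e$ with $\angle(e,e_0)\le\kappa\Lambda$ and $\mathcal F(\tau,\lambda e)\le A/2$. Equation (\ref{S1}) gives $\re\ip{e}{\psi_\tau}\le b/2$, that is, $\angle(e,\psi_\tau)\ge\pi/2-\delta$. On the other hand, Eq.~(\ref{e0}) gives $\angle(e,\psi_\tau)\le\kappa\Lambda+\pi/2+\delta-\theta$. This proves Eq.~(\ref{turn}).

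For $b<0.4$ we have $b\le2\delta\le b+0.02b^2$ and $1/\kappa\ge1-b/2$. Equation (\ref{turn}) then implies
\begin{align}
\theta-\Lambda&\le2\delta+(\theta-2\delta)(1-1/\kappa)\nonumber\\
&\le2\delta+1.24b^2\,\frac{\pi/2-b}{2-b/2}\nonumber\\
&\le b+(0.02+0.31\pi)b^2\le b+b^2,
\end{align}
which completes the proof of Eq.~(\ref{arc}). In both ranges of $b$ we have obtained $\theta-\Lambda\le1.4b$. Since $2q(1.4)^2<3$, Eq.~(\ref{main}) follows.

For the converse statements in (iii), a qubit is enough. Let $\ket{\phi(x)}=\cos x\ket{0}+\sin x\ket{1}$. A pulse $H=\Omega[1-\ket{\phi(c)}\bra{\phi(c)}]$ of duration $\pi/\Omega$ maps $\phi(x)$ to $\phi(2c-x)$ and has the action $\pi\sin^2(c-x)$. Divide $[0,\theta]$ into steps $d_1,\dots,d_N$, and apply one pulse per step, with $c$ at the midpoint of the step. Between the pulses, rotate the basis with $H=0$. This discrete form of adiabatic following takes $\phi(0)$ to $\phi(\theta)$ with
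\begin{equation}
\Lambda=\theta-\frac{d_1+d_N}{2},\qquad A\le\frac\pi4\sum_jd_j^2 .
\end{equation}
If the allowed rotation is $\Lambda\le\theta/2$, a single step gives $A\le\pi\theta^2/4\le\pi(\theta-\Lambda)^2$. If $\theta/2<\Lambda<\theta$, we take $d_1=d_N=\theta-\Lambda$ and refine the other steps, so that the bound on $A$ tends to $\pi(\theta-\Lambda)^2/2$. If $\Lambda\ge\theta$, equal steps give $A\le\pi\theta^2/(4N)\to0$. Together with Eq.~(\ref{main}), this proves (iii). In the counterexample of Ref.~\cite{HS2}, the state and the eigenbasis rotate together and $\Lambda=\theta$, so that example lies exactly on the threshold.

The equal-step protocol with $\theta\to0$ also shows that the coefficient of $\Lambda$ in Eq.~(\ref{chord}) cannot be lowered. For the coefficient of $b$, take a static qubit with excited population $\sigma$ and accumulated phase $2g_*$. Then $\Lambda=0$, $A=2\sigma g_*$ and $\sin^2\theta=4\sigma(1-\sigma)\sin^2g_*$, so $2\sin(\theta/2)/b\to1$ as $\sigma\to0$. This completes the proof of (i).

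We turn to (iv). At $\Lambda=0$, Eq.~(\ref{chord}) becomes the bound of Refs.~\cite{Chau1,AH}, which is tight only for small angles. To recover the full function $\alpha$, we use a different argument, which also gives a state-dependent correction. Let $\chi_t=\sum_nu_n(0)\ket{n_t}$ be the initial state carried along by the basis, and let $\Delta_\psi K$ be the standard deviation of $K$ in the state $\psi$. We prove Eq.~(\ref{exact}) with $2\Lambda$ replaced by
\begin{equation}
\ell=\int_0^\tau dt\,\big(\Delta_{\psi_t}K_t+\Delta_{\chi_t}K_t\big)\le2\Lambda .
\end{equation}

We use the Bures distance $B(\psi,\psi')=\min_\gamma\|\psi-e^{i\gamma}\psi'\|$, which is twice the sine of half the Bures angle. Since $i\dot\chi_t=K_t\chi_t$, the MT bound gives, as in Refs.~\cite{ST,HK},
\begin{equation}
B(\psi_0,\chi_\tau)\le\int_0^\tau dt\,\Delta_{\chi_t}K_t. \label{transport}
\end{equation}
Define $\Phi_n(t)=\int_0^tdt'\epsilon_n(t')$ and $\beta(t)=\int_0^tdt'\ip{\psi_{t'}}{K_{t'}\psi_{t'}}$. By Eq.~(\ref{eom}), the vector with components $\varphi_n=e^{i(\Phi_n-\beta)}u_n$ moves with the speed $\|\dot\varphi\|=\Delta_{\psi_t}K_t$. For each $n$ separately, choose a time $t_n$ at which $|\varphi_n|$ is smallest, and put $a_n=\varphi_n(t_n)$. Then
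\begin{equation}
\sum_n|a_n|^2\le1,\qquad\sum_n|a_n|^2\,\Phi_n(\tau)\le A. \label{amin}
\end{equation}
Splitting the time interval at $t_n$ gives, for every real $\gamma$,
\begin{multline}
\big|e^{-i\Phi_n(\tau)}\varphi_n(\tau)-e^{i\gamma}\varphi_n(0)\big|\\
\le\big|e^{-i\Phi_n(\tau)}-e^{i\gamma}\big|\,|a_n|+\int_0^\tau dt\,|\dot\varphi_n| .
\end{multline}
With $U=\mathrm{diag}(e^{-i\Phi_n(\tau)})$, Minkowski's inequality now yields
\begin{equation}
B(\chi_\tau,\psi_\tau)\le\min_\gamma\|(U-e^{i\gamma})a\|+\int_0^\tau dt\,\Delta_{\psi_t}K_t. \label{mink}
\end{equation}
Complete $a$ to a unit vector by adding a level with $\Phi=0$, which can only increase the first term. That term then becomes the Bures distance covered in unit time under the constant Hamiltonian $\mathrm{diag}(\Phi_n(\tau))\oplus0$. By Eqs.~(\ref{static}) and (\ref{amin}), it is at most $2\sin[\Theta(A)/2]$. Adding Eq.~(\ref{transport}) proves Eq.~(\ref{exact}) with $\ell$ in place of $2\Lambda$.

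The inequality $\cos x\ge1-(2/\pi)(x+\sin x)$ for $x\ge0$ \cite{ML} implies
\begin{equation}
\alpha(\theta)\ge\frac\pi2-\mu\cos\theta,\qquad\mu=\sqrt{1+\frac{\pi^2}4}<1.87. \label{mu}
\end{equation}
For $\theta=\pi/2$, the bound just proved gives $\cos\Theta(A)\le\sqrt2\,\ell$. The orthogonalization time of a driven system thus satisfies
\begin{equation}
\tau\bar E\ge\frac\pi2-2.7\,\ell .
\end{equation}

One might hope to merge (ii) and (iv) into $A\ge\alpha(\theta-\Lambda)$, but four levels refute this. For small $\Lambda$, take positive initial amplitudes $c_0,\dots,c_3$ with
\begin{equation}
c_0^2=\frac12+\frac\Lambda4,\quad c_1^2=c_2^2=\frac3{16}-\frac\Lambda8,\quad c_3^2=\frac18 .
\end{equation}
Apply a pulse with the phases $\int dt\,\epsilon_n=(0,\pi,0,\pi/2)$. Then rotate the basis simultaneously in the planes $(1,2)$ and $(0,3)$, so that $\ket{2}\to\cos\Lambda\ket{2}+\sin\Lambda\ket{1}$ and $\ket{3}\to\cos\Lambda\ket{3}+\sin\Lambda\ket{0}$. In the new basis, apply a pulse with the phases $(0,0,\pi,\pi/2)$. Up to terms of order $\Lambda^2$,
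\begin{align}
\ip{\psi_0}{\psi_\tau}&\simeq c_0^2-c_3^2-2c_0c_3\Lambda-2c_1^2\simeq0,\\
A&\simeq2\pi c_1^2(1-\Lambda)+\pi c_3^2\simeq\frac\pi2-\frac{5\pi}8\Lambda .
\end{align}
Hence $\theta=\pi/2-O(\Lambda^2)$, and Eq.~(\ref{mu}) gives $\alpha(\theta-\Lambda)\ge\pi/2-\mu\Lambda-O(\Lambda^2)$. Since $5\pi/8>1.96>\mu$, we have $A<\alpha(\theta-\Lambda)$ for small $\Lambda>0$.

It remains to treat non-Markovian dynamics. Let $\rho_t$ be any continuous, piecewise $C^1$ path of density operators, and write
\begin{equation}
\dot\rho_t=-i[H_t,\rho_t]+D_t .
\end{equation}
The remainder $D_t$ is arbitrary and may depend on the whole past. A separate accounting of the Hamiltonian and dissipative parts appears, with other measures, in Ref.~\cite{FSS}. We measure $D_t$ by its Bures speed \cite{BC,Taddei},
\begin{equation}
v_t^2=\frac12\sum_{j,k}\frac{|\bra{j}D_t\ket{k}|^2}{\nu_j+\nu_k},\qquad\Gamma=\int_0^\tau dt\,v_t,
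\end{equation}
where $\nu_j$ and $\ket{j}$ are the eigenvalues and eigenvectors of $\rho_t$, and terms of the form $0/0$ are omitted. The precise form of (v) is
\begin{gather}
2\sin(\theta/2)\le\Lambda+\Gamma+b, \label{open1}\\
2\sin(\theta/2)\le2\sin[\Theta(A)/2]+2\Lambda+\Gamma, \label{open2}\\
\tau\ge\frac{(\theta-\Lambda-\Gamma)^2}{10\,\bar E}\qquad(\theta>\Lambda+\Gamma). \label{open3}
\end{gather}

To prove these, we may assume that $\rho_t$ has full rank. Indeed, mixing in a small constant fraction of the maximally mixed state does not increase $v_t$, and it changes $A$ and $\theta$ continuously. There is then a Hermitian $G_t$ with $D_t=G_t\rho_t+\rho_tG_t$, and it satisfies $\Tr\rho_tG_t^2=v_t^2$. Let a purification of $\rho_0$ evolve by $\dot\psi_t=[(-iH_t+G_t)\otimes1]\psi_t$. Its reduced state obeys the same linear equation as $\rho_t$ and hence equals $\rho_t$. Compared with Eq.~(\ref{eom}), $\dot\psi_t$ has one extra term, of norm $v_t$. This adds at most $\lambda v_t$ to Eq.~(\ref{key}) and at most $\Gamma$ to Eq.~(\ref{mink}), which proves Eqs.~(\ref{open1}) and (\ref{open2}).

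For $b\ge0.4$, Eq.~(\ref{open1}) gives $\theta-\Lambda-\Gamma\le1.4b$ as before. For $b<0.4$, we repeat the proof of Eq.~(\ref{turn}) with $\|K_t\|+v_t$ in place of $\|K_t\|$ and with $\kappa=1/(1-b)$. The cancellation now requires $\kappa\|Y_\perp\|\ge1$ instead of Eq.~(\ref{perp}). This holds because Eq.~(\ref{xiw}) gives
\begin{equation}
\|Y_\perp\|^2\ge(1-0.7b)^2-0.26b^2\ge(1-b)^2 .
\end{equation}
It follows that
\begin{equation}
\theta-\Lambda-\Gamma\le2\delta+b\Big(\frac\pi2-2\delta\Big)\le\Big(1+\frac\pi2\Big)b .
\end{equation}
Since $2q(1+\pi/2)^2<10$, Eq.~(\ref{open3}) is proved. The dependence of the threshold on $\Gamma$ is also exact, because a Bures geodesic with $H_t=0$ has $\theta=\Gamma$ and $A=0$.

For a system coupled to a bath by an interaction $V_t$, the remainder is $D_t=-i\,\mathrm{Tr}_B[V_t,\rho_{SB}(t)]$. The Bures metric contracts under the partial trace \cite{Petz}, so $v_t$ is at most the standard deviation of $V_t$ in the joint state. The bounds then involve the mean energy of the system and the fluctuation of the coupling, but not the energy of the bath. They require neither weak coupling nor a Markov approximation.

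In summary, the ML bound is not confined to static or adiabatic systems. A state can move at vanishing action as far as the eigenbasis and the environment carry it. Any further motion costs an action at least quadratic in the excess angle, with a constant that does not depend on the dimension or the spectrum. For unitary dynamics, the threshold, the exponent and the coefficients in Eq.~(\ref{chord}) are optimal, and the least action is determined within a factor $3\pi$ for all $\Lambda<\theta$. Its exact value for $0<\Lambda<\theta$ remains open.

\end{document}
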